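\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pp}{\Pi^\perp}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE Strong convergence and sharp rates in the fractional\\[1mm]
diffusion limit with an absorbing boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\noindent{\bf Abstract.} A kinetic relaxation model with a heavy-tailed equilibrium of index
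$\alpha\in(0,2)$ and zero inflow is shown to converge strongly, uniformly in time after removal of an
initial layer, to a fractional diffusion whose jumps follow segments inside the domain. This holds in
every open set and for all data in the natural $L^2$ space. In bounded Lipschitz domains, convex or not,
and for well prepared data, the $L^2$ error of the density at positive times is at most of order
$\eps^\alpha$ for $\alpha<1$, $\eps|\log\eps|^{3/2}$ for $\alpha=1$, and $\eps^{2-\alpha}$ for
$\alpha>1$. All three orders are optimal, including the power of the logarithm.
\vskip 8mm

\section{Introduction}

This paper strengthens the fractional diffusion limit obtained by Aceves-S\'anchez and Schmeiser
\cite{AS} for a kinetic model with an absorbing boundary. They consider smooth bounded domains and well
prepared data, and their proof gives weak convergence of subsequences to a very weak solution of a
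nonlocal heat equation. We remove the restrictions on the domain and the data, identify the limit, prove
strong convergence, and find the optimal order of the error.

Let $\Omega\subset\R^d$, $d\ge1$, be open and let $0<\alpha<2$. The model is
\begin{align}
 &\eps^\alpha\partial_t f_\eps+\eps v\cdot\nabla_x f_\eps=\rho_\eps M-f_\eps\,,\qquad
 \rho_\eps=\int_{\R^d}f_\eps\,dv\,, \label{kin}\\
 &f_\eps=0\ \mbox{ on the inflow boundary},\qquad f_\eps(t=0)=f^{in}\,. \label{data}
\end{align}
The boundary condition means that a particle is removed at its first contact with $\partial\Omega$. This
requires no regularity of $\Omega$, and solutions are understood in the corresponding semigroup sense
(see Section \ref{sec:uniform}). The equilibrium satisfies
\begin{equation}\label{H1}
 0<M\in L^\infty(\R^d)\,,\quad M(v)=M(-v)\,,\quad \int_{\R^d}M\,dv=1\,,\quad
 \lim_{|v|\to\infty}|v|^{d+\alpha}M(v)=\kappa\in(0,\infty)\,.
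\end{equation}
We write $L^2_{M^{-1}}=L^2(\Omega\times\R^d;dx\,dv/M)$, $\delta(x)=\mathrm{dist}(x,\partial\Omega)$, and
$[x,y]$ for the segment from $x$ to $y$. With $k(z)=\kappa\,\Gamma(1+\alpha)|z|^{-d-\alpha}$, define
\begin{equation}\label{form}
 \E(u)=\frac12\iint_{[x,y]\subset\Omega}|u(x)-u(y)|^2k(x-y)\,dx\,dy+\int_\Omega h|u|^2dx\,,\qquad
 h(x)=\int_{[x,y]\not\subset\Omega}k(x-y)\,dy\,.
\end{equation}
On its maximal domain $\{u\in L^2(\Omega):\E(u)<\infty\}$, which contains $C_c^\infty(\Omega)$, this form
is closed by Fatou's lemma. Let $A$ be the associated self-adjoint operator. On $C_c^\infty(\Omega)$ it is
the operator found in \cite{AS},
\begin{equation}\label{Aformula}
 Au(x)=\mathrm{P.V.}\int_{\R^d}\big(u(x)-u(y)\one_{[x,y]\subset\Omega}\big)k(x-y)\,dy\,.
\end{equation}
Throughout, $\rho^{in}=\int f^{in}dv$ and $\rho(t)=e^{-tA}\rho^{in}$.

\begin{theorem}\label{th1}
Let $\Omega\subset\R^d$ be any open set, let \eqref{H1} hold, and let $f^{in}\in L^2_{M^{-1}}$. Then
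\[
 \lim_{\eps\to0}\ \sup_{t\ge0}\,\big\|f_\eps(t)-\rho(t)M-e^{-t/\eps^\alpha}(f^{in}-\rho^{in}M)
 \big\|_{L^2_{M^{-1}}}=0\,.
\]
\end{theorem}

For rates we need a quantitative form of the tail condition. With $M_\infty(v)=\kappa|v|^{-d-\alpha}$ we
assume
\begin{equation}\label{H2}
 \int_{\R^d}|v|^2|M-M_\infty|\,dv<\infty\,,\qquad\mbox{and set}\qquad
 D=\int_{\R^d}v\otimes v\,(M-M_\infty)\,dv\,.
\end{equation}
The rate for the density is
\[
 r_\alpha(\eps)=\begin{cases}\eps^\alpha\,,&0<\alpha<1\,,\\
 \eps|\log\eps|^{3/2}\,,&\alpha=1\,,\\ \eps^{2-\alpha}\,,&1<\alpha<2\,.\end{cases}
\]

\begin{theorem}\label{th2}
Let $\Omega$ be a bounded Lipschitz domain and let \eqref{H1}, \eqref{H2} hold. There are $C,\eps_0>0$
such that, for all $\eps<\eps_0$, $t>0$ and $f^{in}\in L^2_{M^{-1}}$,
\begin{equation}\label{ratef}
 \|f_\eps(t)-\rho(t)M\|_{L^2_{M^{-1}}}\le C(1+t^{-2})\,\eps^{\min\{\alpha/2,\,2-\alpha\}}
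 \|f^{in}\|_{L^2_{M^{-1}}}\,.
\end{equation}
If $f^{in}=\rho^{in}M$, then also
\begin{equation}\label{raterho}
 \|\rho_\eps(t)-\rho(t)\|_{L^2(\Omega)}\le C(1+t^{-2})\,r_\alpha(\eps)\,\|\rho^{in}\|_{L^2(\Omega)}\,.
\end{equation}
\end{theorem}

Both orders are attained by a single initial datum, at every positive time.

\begin{theorem}\label{th3}
Let the assumptions of Theorem \ref{th2} hold. If $\alpha\ge1$, assume $D\ne0$. If $\alpha=1$, assume
also that $\partial\Omega$ is smooth. Then $A$ has an eigenfunction $\varphi$ such that, for
$f^{in}=\varphi M$ and every $t>0$,
\[
 \liminf_{\eps\to0}\frac{\|f_\eps(t)-\rho(t)M\|_{L^2_{M^{-1}}}}{\eps^{\min\{\alpha/2,\,2-\alpha\}}}>0\,,
 \qquad
 \liminf_{\eps\to0}\frac{\|\rho_\eps(t)-\rho(t)\|_{L^2(\Omega)}}{r_\alpha(\eps)}>0\,.
\]
\end{theorem}

\begin{remark}
Condition \eqref{H2} holds if $M=M_\infty$ outside a ball, as is assumed (with $\kappa=1$) in the main
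theorem of \cite{AS}. Examples are $M=\kappa\min\{1,|v|^{-d-\alpha}\}$ and
$M=\kappa(1+|v|^2)^{-(d+\alpha)/2}$. For both, $D$ is negative definite.
\end{remark}

\begin{remark}
In Section \ref{sec:disc} we check that Theorem \ref{th1} contains the main theorem of \cite{AS}. For
$\alpha>1$ we also show that the weak formulation used there does not determine the limit, and that for
$d\ge2$ no rate holds in the class of all bounded open sets.
\end{remark}

In the whole space, fractional diffusion was derived from linear collisional models in
\cite{MMM,Mel,JKO}, and strong convergence was obtained by a Hilbert expansion in \cite{BMP}. Bouin and
Mouhot \cite{BM} proved rates in negative Sobolev norms for a large class of collision operators.
Ca\~nizo, Mischler and Tassi \cite{CMT} recently proved rates in Lebesgue norms, of order
$\eps^{\alpha/3}$ for \eqref{kin} with a stable equilibrium and $\alpha>1$. These two works rely on
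translation invariance. For problems with boundaries, Cesbron \cite{Ces} treated a fractional
Fokker--Planck operator with absorption or specular reflection, and reflecting walls for scattering
operators were studied in a half-space \cite{CMP1,Ces2} and in an interval \cite{CMP2}. See also \cite{BF}
for reflected stable processes in convex domains and \cite{HPT} for decay estimates uniform in $\eps$.
Forms restricted to mutually visible points, like the first term of \eqref{form}, were investigated by
Kassmann and Wagner \cite{KW}. For \eqref{kin}, \eqref{data} the closest result remains \cite{AS}, and we
know of no earlier convergence rate for this problem, even in an interval.

Our proofs use several known ideas. The stationary transport problem in Section \ref{sec:uniform} is the
adjoint of the auxiliary problem of Mellet \cite{Mel}, in the version of \cite{AS}. Theorem \ref{th1}
combines it with convergence of forms in the sense of Mosco \cite{Mos} and a Trotter--Kato argument. The
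Laplace inversion in Lemma \ref{lem:inv} is modelled on the proof of the Gearhart--Pr\"uss theorem (see
\cite{EN} for both). The regularity needed for Theorem \ref{th2} comes from the translation method of
Savar\'e \cite{Sav}, which Borthagaray and Nochetto \cite{BN} applied to the fractional Laplacian. The
kernel in \eqref{Aformula} is neither continuous nor translation invariant. What replaces these
properties is that moving a localized \emph{nonnegative} function into the domain cannot increase its
energy.

\section{Uniform estimates and the auxiliary problem}\label{sec:uniform}

In this section and the next, $\Omega$ is any open set and only \eqref{H1} is assumed. We work with
$F=f/M$ in $\mathcal H=L^2(\Omega\times\R^d;M\,dx\,dv)$. This space contains $L^2(\Omega)$ isometrically,
with orthogonal projection $\Pi F=\int FM\,dv$, and we put $\Pp=1-\Pi$. Norms in these spaces, in
$L^2(\R^d)$, and of operators are all written $\|\cdot\|$. Functions on $\Omega$ are extended by zero.
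They are real valued, except where complex resolvents appear.

Let $\tau_zu(x)=u(x-z)$ and
\[
 V_zu=\one_{\Omega_z}\tau_zu\,,\qquad \Omega_z=\{x:[x-z,x]\subset\Omega\}\,.
\]
Then $V_z^*=V_{-z}$ on $L^2(\Omega)$, and $V_z\to1$ strongly as $z\to0$ because $\Omega$ is open. Free
transport with absorption is the strongly continuous contraction semigroup
$e^{-sT}F(\cdot,v)=V_{sv}F(\cdot,v)$ on $\mathcal H$. The solution of \eqref{kin}, \eqref{data} is
\[
 f_\eps(t)=M\,S_\eps(t)(f^{in}/M)\,,\qquad S_\eps(t)=e^{-tK_\eps}\,,\qquad
 K_\eps=\eps^{-\alpha}(\Pp+\eps T)\,.
\]
The velocity reversal $JF(x,v)=F(x,-v)$ is unitary and self-adjoint, $J\Pi=\Pi J=\Pi$, and
\begin{equation}\label{struct}
 \Re\la K_\eps F,F\ra\ge\eps^{-\alpha}\|\Pp F\|^2\,,\qquad K_\eps^*=JK_\eps J\,.
\end{equation}
In particular $S_\eps(t)$ is a contraction. The next lemma shows that up to $|\lambda|\sim\eps^{-\alpha}$
the resolvent $R_\eps(\lambda)=(\lambda+K_\eps)^{-1}$ behaves like that of a self-adjoint operator.

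\begin{lemma}\label{lem:res}
For $\Re\lambda>0$,
\[
 \|R_\eps(\lambda)\|\le2|\lambda|^{-1}+2\eps^\alpha\,,\qquad
 \max\big\{\|\Pp R_\eps(\lambda)\|^2,\|R_\eps(\lambda)\Pp\|^2\big\}\le\eps^\alpha\|R_\eps(\lambda)\|\,.
\]
The second estimate also holds for $\lambda=0$ if $K_\eps$ is invertible.
\end{lemma}

\begin{proof}
Let $(\lambda+K_\eps)F=H$. By \eqref{struct},
\[
 \Re\lambda\,\|F\|^2+\eps^{-\alpha}\|\Pp F\|^2\le\|H\|\,\|F\|\,.
\]
This and the same inequality for $K_\eps^*$ give the second estimate, as well as
$\|F\|\le\|H\|/\Re\lambda$. Since $JK_\eps$ is symmetric, $\la K_\eps F,JF\ra$ is real. Hence
$\Im\lambda\,\la F,JF\ra=\Im\la H,JF\ra$, and
\[
 \|F\|^2\le\la F,JF\ra+2\|\Pp F\|^2\le\big(|\Im\lambda|^{-1}+2\eps^\alpha\big)\|H\|\,\|F\|\,.
\]
The two bounds for $\|F\|$ imply the first estimate.
\end{proof}

Let $R_0(\lambda)=(\lambda+A)^{-1}\Pi$. For $t\ge\eps^\alpha$ and an operator valued function $X$, put
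\[
 I_t[X]=\frac3{\pi t^3}\int_{|\omega|\le\eps^{-\alpha}}e^{\lambda t}X(\lambda)\,d\omega\,,\qquad
 \lambda=t^{-1}+i\omega\,.
\]
On this segment of integration Lemma \ref{lem:res} gives
\begin{equation}\label{segment}
 \|R_\eps\|+\|R_0\|\le C|\lambda|^{-1}\,,\qquad
 \|\Pp R_\eps\|+\|R_\eps\Pp\|\le C\eps^{\alpha/2}|\lambda|^{-1/2}\,.
\end{equation}
Note also that $\|X(\lambda)\|\le|\lambda|^{-p}$ with $p>1$ implies $\|I_t[X]\|\le C_pt^{p-4}$.

\begin{lemma}\label{lem:inv}
We have
\begin{align}
 \|S_\eps(t)-I_t[R_\eps^4]\|+\|e^{-tA}\Pi-I_t[R_0^4]\|&\le C\eps^{2\alpha}t^{-2}
 &&\mbox{for }t\ge\eps^\alpha\,,\label{inv}\\
 \|\Pp S_\eps(t)\|+\|S_\eps(t)\Pp\|&\le C\eps^{\alpha/2}t^{-1/2}&&\mbox{for }t>0\,.\label{micro}
\end{align}
\end{lemma}

\begin{proof}
Plancherel's theorem gives $\int_\R\|R_\eps(t^{-1}+i\omega)F\|^2d\omega\le\pi t\|F\|^2$, and likewise for
the adjoint. Since $6R_\eps(\lambda)^4$ is the Laplace transform of $s^3S_\eps(s)$, Fourier inversion
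yields the absolutely convergent representation
\[
 \la S_\eps(t)F,H\ra=\frac3{\pi t^3}\int_\R e^{\lambda t}\la R_\eps^2\,R_\eps F,R_\eps^*H\ra\,d\omega\,.
\]
For $|\omega|>\eps^{-\alpha}$ we have $\|R_\eps\|\le4\eps^\alpha$, so this part contributes at most
$C\eps^{2\alpha}t^{-2}\|F\|\|H\|$. The same argument applies to $R_0$, which proves \eqref{inv}. By
\eqref{segment}, $\Pp R_\eps^4$ and $R_\eps^4\Pp$ have norm at most $C\eps^{\alpha/2}|\lambda|^{-7/2}$.
Thus \eqref{micro} follows from \eqref{inv} for $t\ge\eps^\alpha$, and it is trivial for smaller $t$.
\end{proof}

The auxiliary problem $\chi+\eps T\chi=H$ has the solution operator
\[
 G_\eps=(1+\eps T)^{-1}=\int_0^\infty e^{-s}e^{-s\eps T}ds\,,
\]
a contraction which tends strongly to the identity. It satisfies
$K_\eps G_\eps=\eps^{-\alpha}(1-\Pi G_\eps)$. For $u\in L^2(\Omega)$ this reads
\begin{equation}\label{KG}
 K_\eps G_\eps u=A_\eps u\,,\qquad\mbox{where}\quad A_\eps u:=\eps^{-\alpha}(u-\Pi G_\eps u)\in L^2(\Omega)\,.
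\end{equation}
Set $P_z=1-\frac12(V_z+V_{-z})$ and $m(v)=|v|^{d+\alpha}M(v)$. As $M$ is even, the substitution
$z=\eps sv$ gives
\begin{equation}\label{Aeps}
\begin{split}
 A_\eps&=\eps^{-\alpha}\int_{\R^d}\int_0^\infty e^{-s}M(v)P_{\eps sv}\,ds\,dv=\int_{\R^d}k_\eps(z)P_z\,dz\,,\\
 k_\eps(z)&=|z|^{-d-\alpha}\int_0^\infty s^\alpha e^{-s}\,m\Big(\frac z{\eps s}\Big)ds\,.
\end{split}
\end{equation}
With $M_\infty$ in place of $M$, the same substitution produces $k$ in place of $k_\eps$. By \eqref{H1},
\begin{equation}\label{keps}
 k_\eps\le Ck\,,\qquad k_\eps\ge ck\ \mbox{ for }|z|\ge\eps\,,\qquad
 k_\eps/k\to1\ \mbox{ uniformly on }|z|\ge r\mbox{ for each }r>0\,.
\end{equation}
We write $q_z(u,w)=\la P_zu,w\ra$, $\E_\eps(u,w)=\la A_\eps u,w\ra$, and omit a repeated argument.
Expanding the square shows that
\[
 2q_z(u)=\int_{\Omega_z}|u-\tau_zu|^2dx+\int_{\R^d\setminus\Omega_z}\big(|u|^2+|\tau_zu|^2\big)dx\,.
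\]
Therefore $\E(u)=\int k\,q_z(u)\,dz$ and $\E_\eps(u)=\int k_\eps\,q_z(u)\,dz$, and
\begin{equation}\label{q}
 \tfrac14\|u-\tau_zu\|^2\le q_z(u)\le\tfrac12\|u-\tau_zu\|^2+\int_{\delta\le|z|}|u|^2dx\,,\qquad
 \|u-V_{\pm z}u\|^2\le2q_z(u)\,.
\end{equation}
If $\|P_zu\|\le C|z|^2$, as is the case for $u\in C_c^\infty(\Omega)$, then $u\in\dom A$ and
$Au=\int k\,P_zu\,dz$, which is \eqref{Aformula}.

\section{Proof of Theorem \ref{th1}}

\begin{lemma}\label{lem:mosco}
As $\eps\to0$, $(1+A_\eps)^{-1}\to(1+A)^{-1}$ strongly in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
The functions $u_\eps=(1+A_\eps)^{-1}g$ and $u=(1+A)^{-1}g$ minimize, respectively,
$\mathcal J_\eps(w)=\|w\|^2+\E_\eps(w)-2\la g,w\ra$ and the analogous functional $\mathcal J$ built from
$\E$. By \eqref{keps} and dominated convergence, $\mathcal J_\eps(u)\to\mathcal J(u)$. The family $u_\eps$
is bounded. If $u_\eps\rightharpoonup w$ along a sequence, then \eqref{keps} and weak lower
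semicontinuity give $\liminf\E_\eps(u_\eps)\ge\int_{|z|>r}k\,q_z(w)\,dz$ for every $r>0$. Hence
$\liminf\mathcal J_\eps(u_\eps)\ge\mathcal J(w)\ge\mathcal J(u)$. It follows that
$\|u-u_\eps\|^2\le\mathcal J_\eps(u)-\mathcal J_\eps(u_\eps)\to0$.
\end{proof}

Suppose first that $\rho^{in}\in\dom A^2$, and let $w_\eps(t)=(1+A_\eps)^{-1}(1+A)\rho(t)$. By Lemma
\ref{lem:mosco}, locally uniformly in $t\ge0$,
\[
 w_\eps\to\rho\,,\qquad\partial_tw_\eps\to\partial_t\rho\,,\qquad
 A_\eps w_\eps=(1+A)\rho-w_\eps\to A\rho\,.
\]
By \eqref{KG}, $(\partial_t+K_\eps)G_\eps w_\eps=G_\eps\partial_tw_\eps+A_\eps w_\eps\to0$. Duhamel's
formula then gives $S_\eps(t)\rho^{in}\to\rho(t)$ locally uniformly. By density this holds for all
$\rho^{in}\in L^2(\Omega)$. The first inequality in \eqref{q} shows that $A$ is injective, so $\rho(t)\to0$
as $t\to\infty$. Since $\|S_\eps(t)\rho^{in}\|$ and $\|\rho(t)\|$ are nonincreasing, the convergence is
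uniform on $[0,\infty)$.

It remains to treat $H=\Pp(f^{in}/M)$. With $Z_\eps(s)=e^{-s}(e^{-s\eps T}-1)H$, Duhamel's formula and
$\Pi H=0$ give
\[
 S_\eps(\eps^\alpha s)H-e^{-s}H=Z_\eps(s)+\int_0^sS_\eps\big(\eps^\alpha(s-s')\big)\Pi Z_\eps(s')\,ds'\,.
\]
As $Z_\eps\to0$ in both $L^\infty(0,\infty;\mathcal H)$ and $L^1(0,\infty;\mathcal H)$, the right hand
side tends to zero uniformly in $s$. Theorem \ref{th1} follows by linearity. \qed

\section{Proof of Theorem \ref{th2}}\label{sec:rates}

From now on $\Omega$ is a bounded Lipschitz domain and \eqref{H2} holds. We use three standard
consequences of the local representation of $\partial\Omega$ as a graph.
\begin{itemize}
\item[(G1)] There are finitely many open balls $O_j$, functions $0\le\eta_j\in C_c^\infty(O_j)$ with
$\sum\eta_j=1$ on $\overline\Omega$, and truncated open circular cones $\Sigma_j$ with vertex $0$, such
that $(O_j\cap\Omega)+\Sigma_j\subset\Omega$ and $(O_j\setminus\Omega)-\Sigma_j\subset\R^d\setminus\Omega$.
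\item[(G2)] $\int_{\Omega\cap O}\delta^{-1/2}dx\le Cr^{d-1/2}$ for every ball $O$ of radius $r$.
\item[(G3)] $\partial\Omega$ is covered by finitely many compact sets $W_i\subset\R^d\setminus\Omega$, each
star-shaped with respect to every point of some ball. (Take the parts of narrow cylinders below the graphs.)
\end{itemize}
Let $\|u\|_s=\|\la\xi\ra^s\hat u\|$ be the norm of $H^s(\R^d)$, where $\la\xi\ra=(1+|\xi|^2)^{1/2}$, and
let $\widetilde H^s$ be the subspace of functions vanishing outside $\Omega$. We take $\eps$ small and put
\[
 L=|\log\eps|\ge4\,,\qquad \sigma=\min\{\alpha,1\}\ \mbox{ if }\alpha\ne1\,,\qquad
 \sigma=1-1/L\ \mbox{ if }\alpha=1\,.
\]
Then $\sigma\le\alpha$, and $\eps^{2\sigma-\alpha}\le e^2\eps^{\min\{\alpha,2-\alpha\}}$. Constants
$c,C>0$ never depend on $\eps$.

\begin{lemma}\label{lem:forms}
\begin{itemize}
\item[(a)] $c\|u\|_{\alpha/2}^2\le\E(u)\le C\|u\|_{\alpha/2}^2$. Uniformly for $0<s\le1$ and
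$u\in\widetilde H^s$,
\[
 q_z(u)\le C|z|^{2s}\|u\|_s^2\,,\qquad\|\delta^{-s}u\|\le C\|u\|_s\,.
\]
\item[(b)] For $u\in\widetilde H^\sigma$,
\[
 \mathcal D_\eps(u):=\int_{\R^d}|k-k_\eps|\,q_z(u)\,dz\le C\eps^{2\sigma-\alpha}\|u\|_\sigma^2\,,\qquad
 \|A_\eps u\|\le C\eps^{\sigma-\alpha}\|u\|_\sigma\,.
\]
\item[(c)] Every $w\in L^2(\Omega)$ can be written as $w=w_1+w_2$ with $w_1\in\widetilde H^{\alpha/2}$ and
\[
 \|w\|^2+\E(w_1)+\eps^{-\alpha}\|w_2\|^2\le C\E_\eps(w)\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $r$ be small, and let $y$ be the vector of length $C_0r$ on the axis of $\Sigma_j$, with $C_0$
large and fixed. If $x\in\operatorname{supp}\eta_j$ and $\delta(x)\le r$, then (G1), applied at a nearest
boundary point, shows that $x-y,\,x-2y\notin\Omega$. Hence $u(x)=(1-\tau_y)^2u(x)$ at such points, and
\begin{equation}\label{strip}
 \int_{\delta\le r}|u|^2dx\le C\int\min\{1,r\la\xi\ra\}^4|\hat u|^2d\xi\,.
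\end{equation}
For $r$ bounded away from zero this is trivial. Integrating \eqref{strip} against $2s\,r^{-2s-1}dr$ gives
the Hardy inequality. By \eqref{q} and \eqref{strip},
\begin{equation}\label{qF}
 q_z(u)\le C\int\min\{1,|z|\la\xi\ra\}^2|\hat u|^2d\xi\,,
\end{equation}
which implies the upper bounds for $q_z$ and $\E$. The lower bound for $\E$ follows from \eqref{q} and
from $q_z(u)=\|u\|^2$ for $|z|>\diam\Omega$.

(b) The first estimate follows from (a), since by the substitution in \eqref{Aeps} and by \eqref{H2}
\begin{equation}\label{moment}
 \int|k-k_\eps|\,|z|^p\,dz\le\Gamma(1+p)\,\eps^{p-\alpha}\int|M-M_\infty|\,|v|^pdv\le C\eps^{p-\alpha}
 \qquad\mbox{for }2\sigma\le p\le2\,.
\end{equation}
For the second, $m(v)\le C|v|^{\alpha-\sigma}$ implies $k_\eps(z)\le C\eps^{\sigma-\alpha}|z|^{-d-\sigma}$.
In $\Omega$ we split
\[
 A_\eps u=\int k_\eps\,(u-\tau_zu)\,dz+\int k_\eps\,(\tau_zu-V_zu)\,dz\,.
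\]
The first term is a Fourier multiplier with symbol at most $C\eps^{\sigma-\alpha}|\xi|^\sigma$. The second
is pointwise at most $C\eps^{\sigma-\alpha}\mathcal Nu$, where
\[
 \mathcal Nu(x)=\int_{|x-y|\ge\max\{\delta(x),\delta(y)\}}\frac{|u(y)|}{|x-y|^{d+\sigma}}\,dy\,.
\]
The Cauchy--Schwarz inequality with the weight $|x-y|^{-d-1/2}$ gives
\[
 \mathcal Nu(x)^2\le C\delta(x)^{-1/2}\int_{|x-y|\ge\delta(y)}\frac{|u(y)|^2}{|x-y|^{d+2\sigma-1/2}}\,dy\,.
\]
We integrate in $x$, using (G2) on dyadic annuli around $y$, and obtain
$\|\mathcal Nu\|\le C\|\delta^{-\sigma}u\|\le C\|u\|_\sigma$.

(c) Put $a_\eps(\xi)=\min\{\la\xi\ra,1/\eps\}^\alpha$. The argument for the lower bound in (a), restricted
to $|z|\ge\eps$ and combined with \eqref{keps}, shows that $\E_\eps(w)\ge c\int a_\eps|\hat w|^2d\xi$.
Choose $\theta_j\in C_c^\infty(\Sigma_j)$ with integral one, let
$\theta_{j,\eps}=\eps^{-d}\theta_j(\cdot/\eps)$, and define
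\[
 w_1=\sum_j\eta_j\,(\theta_{j,\eps}*w)\,,\qquad w_2=\sum_j\eta_j\,(w-\theta_{j,\eps}*w)\,.
\]
By (G1), $w_1$ vanishes outside $\Omega$. The multiplier $b_j(\eps\xi)$ of the convolution with
$\theta_{j,\eps}$ satisfies
$\la\xi\ra^\alpha|b_j(\eps\xi)|^2+\eps^{-\alpha}|1-b_j(\eps\xi)|^2\le Ca_\eps(\xi)$. Together with (a),
this proves (c).
\end{proof}

In particular $\dom\E=\widetilde H^{\alpha/2}$, the operator $A$ has a compact inverse, and
$\|A_\eps^{-1}\|\le C$. The next lemma allows us to localize the equation $Au=g$.

\begin{lemma}\label{lem:comm}
Let $\eta\in C_c^\infty(\R^d)$, $u\in\dom A$ and $g=Au$. Then $\eta u\in\dom A$ and
$\|A(\eta u)\|\le C\|g\|$. If $\alpha=1$ and $\beta=1/(8d)$, then also
$\|A(\eta u)\|_\beta\le C\|g\|_{1/2}$.
\end{lemma}

\begin{proof}
The commutator $Q_zu=P_z(\eta u)-\eta P_zu$ equals
\[
 \tfrac12\sum_\pm(\eta-\tau_{\pm z}\eta)V_{\pm z}u
 =\tfrac12\sum_\pm(\eta-\tau_{\pm z}\eta)(V_{\pm z}u-u)+\tfrac12(2\eta-\tau_z\eta-\tau_{-z}\eta)u\,.
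\]
It vanishes for $|z|>\diam\Omega$. For the other $z$, \eqref{q} and Lemma \ref{lem:forms}(a) give
\begin{equation}\label{comm}
 \|Q_zu\|\le C|z|^{1+\alpha/2}\|u\|_{\alpha/2}\le C|z|^{1+\alpha/2}\|g\|\,.
\end{equation}
Since $1+\alpha/2>\alpha$, this is integrable against $k$. For $w\in\widetilde H^{\alpha/2}$ we integrate
$q_z(\eta u,w)=q_z(u,\eta w)+\la Q_zu,w\ra$ and find $A(\eta u)=\eta g+\int k\,Q_zu\,dz$. This proves the
first claim.

Now let $\alpha=1$ and $|z|\le\diam\Omega$. With $W_i^z=W_i+[0,z]$, (G3) gives
\[
 V_zu=\tau_zu\,\prod_i(1-\one_{W_i^z})\,.
\]
Each $W_i^z$ is star-shaped with respect to the same ball as $W_i$. Its $r$-neighbourhood therefore lies
in its dilate by a factor $1+Cr$ about the centre of that ball. So $W_i^z$ and $W_i^z+y$ differ by a set
of measure at most $C|y|$ for $|y|\le1$. By H\"older's inequality and the embedding $H^{1/2}\subset L^p$
with $\frac12-\frac1p=\frac1{3d}$,
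\[
 \|(1-\tau_y)V_zu\|\le C|y|^{1/(3d)}\|u\|_{1/2}\,,\qquad\mbox{whence}\qquad
 \|V_zu\|_{2\beta}\le C\|u\|_{1/2}\,.
\]
The $C^1$ norm of $\eta-\tau_{\pm z}\eta$ is $O(|z|)$, so $\|Q_zu\|_{2\beta}\le C|z|\,\|g\|$.
Interpolation with \eqref{comm} gives $\|Q_zu\|_\beta\le C|z|^{5/4}\|g\|$, which is again integrable
against $k$.
\end{proof}

The main step is the following regularity estimate up to the boundary.

\begin{lemma}\label{lem:reg}
Let $u=A^{-1}g$. If $\alpha\ne1$, then $\|u\|_\sigma\le C\|g\|$. If $\alpha=1$, then
\[
 \|u\|_\sigma\le CL\|g\|\qquad\mbox{and}\qquad\|u\|_\sigma\le CL^{1/2}\|g\|_{1/2}\,.
\]
\end{lemma}

\begin{proof}
Splitting $g$ into its positive and negative parts, we may assume $g\ge0$. Then $u\ge0$, because $u$ is
the unique minimizer of $\E(w)-2\la g,w\ra$ and $\E(|w|)\le\E(w)$. It suffices to estimate
$u_j=\eta_ju\ge0$. Let $g_j=Au_j$.
\medskip

\noindent{\it Step 1: Inward translations.} Let $y\in\Sigma_j$, so that
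$\tau_yu_j\in\widetilde H^{\alpha/2}$. A segment in $\Omega$ with endpoints in $O_j$ lies in
$O_j\cap\Omega$, and by (G1) its translate by $y$ lies in $\Omega$. Since $u_j\ge0$, this gives
$\la V_z\tau_yu_j,\tau_yu_j\ra\ge\la V_zu_j,u_j\ra$ for all $z$. Hence $\E(\tau_yu_j)\le\E(u_j)$, and
\[
 \E(u_j-\tau_yu_j)=\E(\tau_yu_j)-\E(u_j)+2\E(u_j,u_j-\tau_yu_j)\le2\la g_j,u_j-\tau_yu_j\ra\,.
\]
We apply Lemma \ref{lem:forms}(a) and average over $y\in R^{-1}\Sigma_j$, where $R\ge1$. The mean of
$|1-e^{iy\cdot\xi}|^2$ is a continuous function of $\xi/R$ which is positive away from the origin and
tends to $2$ at infinity. Thus
\begin{equation}\label{tail}
 \int_{|\xi|>R}\la\xi\ra^\alpha|\hat u_j|^2d\xi\le C\int\min\{1,|\xi|/R\}\,|\hat g_j||\hat u_j|\,d\xi\,.
\end{equation}

\noindent{\it Step 2: Summation over scales.} Let $0<\gamma<1$, $\gamma\le\alpha$, $N>1$, and
$\mu(\xi)=\min\{\max\{|\xi|,1\},N\}^\gamma$. Then
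\[
 \int_1^N\gamma R^{\gamma-1}\one_{|\xi|>R}\,dR=\mu-1\,,\qquad
 \int_1^N\gamma R^{\gamma-1}\min\{1,|\xi|/R\}\,dR\le\frac\mu{1-\gamma}\,.
\]
We integrate \eqref{tail} accordingly and add $\|u_j\|_{\alpha/2}^2\le C\la g_j,u_j\ra$. The result is
\begin{equation}\label{weighted}
 \int\mu\,\la\xi\ra^\alpha|\hat u_j|^2d\xi\le\frac C{1-\gamma}\int\mu\,|\hat g_j||\hat u_j|\,d\xi\,,
\end{equation}
with $C$ independent of $\gamma$ and $N$. The left hand side is finite, and $\mu\le\la\xi\ra^\alpha$. The
Cauchy--Schwarz inequality, the limit $N\to\infty$, and Lemma \ref{lem:comm} yield
\begin{equation}\label{gamma}
 \|u_j\|_{(\alpha+\gamma)/2}\le\frac C{1-\gamma}\,\|g\|\,.
\end{equation}
The choice $\gamma=2\sigma-\alpha$ proves the first two estimates. For the third, let $\alpha=1$ and
$\gamma=1-2/L$. The right hand side of \eqref{weighted} is at most $CL\|g_j\|_\beta\|u_j\|_{1-\beta}$. By
Lemma \ref{lem:comm}, and by \eqref{gamma} with the fixed exponent $1-2\beta$ in place of $\gamma$, this
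is at most $CL\|g\|_{1/2}^2$.
\end{proof}

We can now compare the stationary problems. If $K_\eps F=0$, then $F=G_\eps\Pi F$ and $A_\eps\Pi F=0$, so
$F=0$. From $K_\eps G_\eps=\eps^{-\alpha}(1-\Pi G_\eps)$ we then see that $K_\eps$ has the uniformly
bounded inverse $B_\eps=G_\eps A_\eps^{-1}\Pi G_\eps+\eps^\alpha G_\eps$. By \eqref{KG},
$B_\eps\Pi=G_\eps A_\eps^{-1}\Pi$. With $B_0=A^{-1}\Pi$, this and Lemma \ref{lem:res} give
\begin{equation}\label{Beps}
 B_\eps\Pi=B_0+\Theta_\eps+\Pp B_\eps\Pi\,,\qquad
 \Theta_\eps=(A_\eps^{-1}-A^{-1}-\eps^\alpha)\Pi\,,\qquad\|\Pp B_\eps\|\le C\eps^{\alpha/2}\,.
\end{equation}

\begin{lemma}\label{lem:stat}
$\|\Theta_\eps B_0\|+\|B_\eps\Theta_\eps\|\le Cr_\alpha(\eps)$.
\end{lemma}

\begin{proof}
For $g\in L^2(\Omega)$ put
\[
 u=A^{-1}g\,,\qquad w=A_\eps^{-1}g-u\,,\qquad n(g)=\eps^{\sigma-\alpha/2}\big(\|u\|_\sigma+\|g\|\big)\,.
\]
Then $A_\eps w=g-A_\eps u$. Decompose $w$ as in Lemma \ref{lem:forms}(c). Using
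$\mathcal D_\eps\le C\E$ and Lemma \ref{lem:forms}(b), we get
\begin{align*}
 \E_\eps(w)&=(\E-\E_\eps)(u,w_1)+\la g-A_\eps u,w_2\ra\\
 &\le C\mathcal D_\eps(u)^{1/2}\E(w_1)^{1/2}+\big(\|g\|+\|A_\eps u\|\big)\|w_2\|\le Cn(g)\,\E_\eps(w)^{1/2}\,.
\end{align*}
Hence $\E_\eps(w)\le Cn(g)^2$. If $u',w'$ correspond to a second function $g'$, then
\[
 \la w,g'\ra=\E_\eps(w,w'+u')=\E_\eps(w,w')+(\E-\E_\eps)(u,u')\,.
\]
Therefore $|\la\Theta_\eps g,g'\ra|\le Cn(g)n(g')$. For $\alpha\ne1$, Lemma \ref{lem:reg} gives
$\|\Theta_\eps\|\le Cr_\alpha(\eps)$. For $\alpha=1$ it gives $\|\Theta_\eps\|\le C\eps L^2$ and, since
$B_0$ maps boundedly into $\widetilde H^{1/2}$, also $\|\Theta_\eps B_0\|\le C\eps L^{3/2}$. Finally,
$\Theta_\eps$ and $B_0$ are self-adjoint, so in all cases \eqref{Beps} implies
\[
 \|B_\eps\Theta_\eps\|\le\|\Theta_\eps B_0\|+\|\Theta_\eps\|^2+C\eps^{\alpha/2}\|\Theta_\eps\|
 \le Cr_\alpha(\eps)\,.\qedhere
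\]
\end{proof}

It remains to pass to the evolution problem. Since $r_\alpha(\eps)\ge\eps^\alpha$, estimate
\eqref{raterho} is trivial for $t<\eps^\alpha$. Let $t\ge\eps^\alpha$, and let $\lambda$ lie on the segment
defining $I_t$. The operators $X_\eps=1-\lambda R_\eps$ and $X_0=1-\lambda R_0$ are bounded by
\eqref{segment}. They satisfy $R_\eps=X_\eps B_\eps$ and $R_0=B_0X_0$, so that
$R_\eps-R_0=X_\eps(B_\eps-B_0)X_0$. As $R_0$ commutes with $\Pi$,
\[
 \Pi(R_\eps^4-R_0^4)\Pi=\sum_{j=0}^3\Pi R_\eps^jX_\eps\big(\Theta_\eps+\Pp B_\eps\Pi\big)X_0R_0^{3-j}\,.
\]
In the terms with $\Theta_\eps$ we write $X_0R_0^{3-j}=B_0X_0^2R_0^{2-j}$ if $j\le2$, and
$R_\eps^3X_\eps=R_\eps^2X_\eps^2B_\eps$ if $j=3$. By Lemma \ref{lem:stat} these terms are at most
$Cr_\alpha(\eps)|\lambda|^{-2}$. By \eqref{segment} and $\Pi\Pp=0$ we have
$\|\Pi R_\eps^jX_\eps\Pp\|\le C\eps^{\alpha/2}|\lambda|^{1/2-j}$, so the other terms are at most
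$C\eps^\alpha|\lambda|^{-5/2}$. Now \eqref{inv} gives
\[
 \|\Pi S_\eps(t)\Pi-e^{-tA}\Pi\|\le C\big(r_\alpha(\eps)t^{-2}+\eps^\alpha t^{-3/2}+\eps^{2\alpha}t^{-2}\big)\,.
\]
This proves \eqref{raterho}. Adding \eqref{micro} proves \eqref{ratef}. \qed

\section{Proof of Theorem \ref{th3}}

Let $A\varphi=\Lambda\varphi$ with $\|\varphi\|=1$. The eigenfunction will be specified below. Put
\[
 w=\Lambda A_\eps^{-1}\varphi-\varphi\,,\qquad Y=\Lambda B_\eps\varphi-\varphi=G_\eps(\varphi+w)-\varphi\,.
\]
By \eqref{Beps}, Lemma \ref{lem:stat}, and $\varphi=\Lambda B_0\varphi$,
\begin{equation}\label{Y}
 \Pi Y=\Lambda\Theta_\eps\varphi=w-\Lambda\eps^\alpha\varphi=O(r_\alpha(\eps))\,,\qquad
 \Pp Y=O(\eps^{\alpha/2})\,.
\end{equation}
Since $(\partial_t+K_\eps)\big(e^{-\Lambda t}(\varphi+Y)\big)=-\Lambda e^{-\Lambda t}Y$, Duhamel's formula
gives an exact expression for the error:
\begin{equation}\label{error}
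 S_\eps(t)\varphi-e^{-\Lambda t}\varphi
 =e^{-\Lambda t}Y-S_\eps(t)Y+\Lambda\int_0^te^{-\Lambda(t-s)}S_\eps(s)Y\,ds\,.
\end{equation}
Information on $w$ will come from the identity
\begin{equation}\label{test}
 \la w,A_\eps u\ra=\la\varphi,(A-A_\eps)u\ra\,,\qquad u\in C_c^\infty(\Omega)\,,
\end{equation}
in which, by \eqref{Aeps},
\begin{equation}\label{AAeps}
 (A-A_\eps)u=\eps^{-\alpha}\int_{\R^d}\int_0^\infty e^{-s}(M_\infty-M)(v)\,P_{\eps sv}u\,ds\,dv\,.
\end{equation}
For fixed $u$ we have $\|P_zu\|\le C|z|^2$ and $P_zu=-\frac12(z\cdot\nabla)^2u+o(|z|^2)$ as $z\to0$.
Dominated convergence therefore gives
\begin{equation}\label{second}
 \eps^{\alpha-2}(A-A_\eps)u\to D:\nabla^2u\qquad\mbox{in }L^2(\Omega)\,.
\end{equation}
The rest of the proof has five steps.
\medskip

\noindent{\it Step 1: The microscopic part.} By \eqref{error} and \eqref{micro},
\begin{equation}\label{errorperp}
 \Pp S_\eps(t)\varphi=e^{-\Lambda t}\Pp Y+O\big(\eps^{\alpha/2}(1+t^{-1/2})\|Y\|\big)\,.
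\end{equation}
As $V_z=0$ for $|z|>\diam\Omega$, the $L^2(\Omega)$ norm of $G_\eps(\varphi+w)(\cdot,v)$ is at most
$C/(\eps|v|)$. The norm of $\Pi G_\eps(\varphi+w)$ tends to one. Hence $\|\Pp Y(\cdot,v)\|\ge1/2$ for
$|v|\ge C'/\eps$, and \eqref{H1} gives $\|\Pp Y\|\ge c\eps^{\alpha/2}$. Since $\|Y\|\to0$, we obtain
$\liminf\eps^{-\alpha/2}\|\Pp S_\eps(t)\varphi\|>0$. By orthogonality, it now suffices to prove the lower
bound for the density.
\medskip

\noindent{\it Step 2: The case $\alpha<1$.} Here any eigenfunction will do. We first find the leading
terms of $a=\la Y,\varphi\ra$ and $b=\la J\Pp Y,\Pp Y\ra$.

Lemma \ref{lem:forms}(b) and \eqref{second} give $\|Au\|\le C\|u\|_\alpha$ on $C_c^\infty(\Omega)$. This
space is dense in $\widetilde H^\alpha$, which contains $\dom A$ by Lemma \ref{lem:reg}. Thus
$A\,C_c^\infty(\Omega)$ is dense in $L^2(\Omega)$. By \eqref{test} and \eqref{second},
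$\la w,Au\ra=O(\eps^{2-\alpha})=o(\eps^\alpha)$ for $u\in C_c^\infty(\Omega)$. The bounded family
$\eps^{-\alpha}w$ therefore tends weakly to zero, and $a=-\Lambda\eps^\alpha+o(\eps^\alpha)$.

Next, $\Pp Y=(G_\eps-1)\varphi+O(\eps^\alpha)$ and $JG_\eps J=G_\eps^*$, so
$b=\la(1-G_\eps)^2\varphi,\varphi\ra+o(\eps^\alpha)$. Moreover
$(1-G_\eps)^2=\int_0^\infty(2-s)e^{-s}(1-e^{-s\eps T})\,ds$. The substitution in \eqref{Aeps} and
dominated convergence give
\[
 \eps^{-\alpha}b\to\frac{2\Gamma(1+\alpha)-\Gamma(2+\alpha)}{\Gamma(1+\alpha)}\,\E(\varphi)=(1-\alpha)\Lambda\,.
\]

By \eqref{struct}, Theorem \ref{th1}, \eqref{Y} and \eqref{errorperp},
\[
 \la S_\eps(s)Y,\varphi\ra=\la JY,S_\eps(s)\varphi\ra=e^{-\Lambda s}(a+b)+o(\eps^\alpha)(1+s^{-1/2})\,,
\]
uniformly in $s>0$. Inserting this in \eqref{error}, we find
\[
 \la\rho_\eps(t)-\rho(t),\varphi\ra=e^{-\Lambda t}\big(\Lambda t(a+b)-b\big)+o(\eps^\alpha)
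 =-\eps^\alpha\Lambda e^{-\Lambda t}(1-\alpha+\alpha\Lambda t)+o(\eps^\alpha)\,.
\]
The leading coefficient does not vanish, which settles this case.
\medskip

\noindent{\it Step 3: Reduction for $\alpha\ge1$, and the case $\alpha>1$.} Now
$\eps^\alpha=o(r_\alpha(\eps))$. By \eqref{micro} and \eqref{Y},
$\|S_\eps(s)\Pp Y\|\le C\eps^\alpha s^{-1/2}$. The norm of $\Pi S_\eps(s)\Pi-e^{-sA}\Pi$ is at most $2$,
and it tends to zero for each $s>0$ by Theorem \ref{th2}. So \eqref{error} implies
$\rho_\eps(t)-\rho(t)=\Phi_t(A)w+o(r_\alpha(\eps))$, where
\[
 \Phi_t(\nu)=e^{-\Lambda t}-e^{-\nu t}+\Lambda\int_0^te^{-\Lambda(t-s)-\nu s}ds
 =\nu\int_0^te^{-\Lambda(t-s)-\nu s}ds\ge e^{-\Lambda t}(1-e^{-\nu t})\,.
\]
This function has a positive lower bound on the spectrum of $A$. It is thus enough to show that
\begin{equation}\label{goal}
 \|w\|\ge c\,r_\alpha(\eps)\,.
\end{equation}
Let $\alpha>1$ and $0\ne u\in C_c^\infty(\Omega)$. Since $D\ne0$, the Fourier transform shows that
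$D:\nabla^2u\ne0$. We choose an eigenfunction $\varphi$ not orthogonal to it. Then \eqref{goal} follows
from \eqref{test} and \eqref{second}.

For $\alpha=1$ we take for $\varphi$ a nonnegative first eigenfunction, which exists because
$\E(|u|)\le\E(u)$. We shall use \eqref{test} with a function $u$ that depends on $\eps$.
\medskip

\noindent{\it Step 4: A test function for $\alpha=1$.} Let $\zeta\in C^\infty(\R^d)$ be bounded, with
bounded derivatives, such that $\Omega=\{\zeta>0\}$ and $\zeta=\delta$ in $\Omega$ near the boundary. Fix a
nonzero $0\le\psi\in C_c^\infty((\frac18,\frac14))$, and define in $\Omega$
\[
 p=\zeta^{1/2}\,,\qquad\Psi=\psi\big(L^{-1}\log(1/\zeta)\big)\,,\qquad U=\Psi p\,.
\]
The function $U$ is supported in the layer $Z=\{x\in\Omega:\eps^{1/4}<\delta<\eps^{1/8}\}$, and
$|\nabla^j\Psi|\le C_jL^{-1}\delta^{-j}$ for $j\ge1$. We claim that
\begin{equation}\label{AU}
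 \|AU\|\le CL^{-1/2}\,.
\end{equation}
By \eqref{Aformula}, $AU=\Psi\mathcal I_1+\mathcal I_2$, where
\begin{align*}
 \mathcal I_1(x)&=\mathrm{P.V.}\int_{\R^d}\big(p(x)-p(y)\one_{[x,y]\subset\Omega}\big)k(x-y)\,dy\,,\\
 \mathcal I_2(x)&=\mathrm{P.V.}\int_{[x,y]\subset\Omega}\big(\Psi(x)-\Psi(y)\big)p(y)\,k(x-y)\,dy\,.
\end{align*}
Fix $x\in Z$ and let $\ell(y)=\zeta(x)+\nabla\zeta(x)\cdot(y-x)$. The function $\ell_+^{1/2}$ is
annihilated by $(-\Delta)^{1/2}$ in $\{\ell>0\}$, see \cite{RS}. We may therefore replace $p(x)$ by
$\ell_+(y)^{1/2}$ in $\mathcal I_1$. The resulting integrand satisfies
\[
 \big|\ell_+(y)^{1/2}-p(y)\one_{[x,y]\subset\Omega}\big|\le
 \begin{cases}C\delta(x)^{-1/2}|x-y|^2\,,&|x-y|\le c\,\delta(x)\,,\\
 C\min\{|x-y|,|x-y|^{1/2}\}\,,&\mbox{for all }y\,.\end{cases}
\]
If $[x,y]\subset\Omega$, this follows from $|\ell(y)-\zeta(y)|\le C\min\{|x-y|^2,|x-y|\}$. Otherwise
$\zeta(y')\le0$ at some point $y'=x+s(y-x)$ with $0<s\le1$. Then $s\,\ell(y)\le\ell(y')\le Cs^2|x-y|^2$,
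and the bound follows again. Integration gives $|\mathcal I_1|\le CL$ on $Z$, so
$\|\Psi\mathcal I_1\|\le CL\eps^{1/16}$.

For any $x\in\Omega$, the region $|x-y|<\delta(x)/2$ contributes at most $CL^{-1}\delta(x)^{-1/2}$ to
$\mathcal I_2$, by Taylor expansion and cancellation of the linear term. Outside this region
$\zeta(x)+\zeta(y)\le C|x-y|$, and so
\[
 |\Psi(x)-\Psi(y)|\,p(y)\le\frac CL\,\zeta(y)^{1/2}\Big|\log\frac{\zeta(y)}{\zeta(x)}\Big|
 \le\frac CL\,\delta(x)^{-1/4}|x-y|^{3/4}\,.
\]
Hence $|\mathcal I_2|\le CL^{-1}\delta^{-1/2}$, and the $L^2$ norm of $\mathcal I_2$ over
$\{\delta>\eps\}$ is at most $CL^{-1/2}$. The strip $\{\delta\le\eps\}$ has measure $O(\eps)$ and distance
at least $c\eps^{1/4}$ from $Z$, so that $|AU|\le C\eps^{-1/4}$ there. This proves \eqref{AU}.

Every unit vector is normal to $\partial\Omega$ somewhere. Thus $D\nabla\zeta\cdot\nabla\zeta$ has a fixed
sign and is bounded away from zero in a neighbourhood of some $x_0\in\partial\Omega$. Let $\eta\ge0$ be a
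smooth cutoff supported in this neighbourhood, with $\eta(x_0)>0$, and put $u=\eta U$. Then
\begin{equation}\label{uder}
 |\nabla^ju|\le C_j\,\delta^{1/2-j}\one_Z\,,\qquad\|u\|_1\le CL^{1/2}\,.
\end{equation}
Distinguishing $|z|\le c\eps^{1/4}$ from $|z|>c\eps^{1/4}$, we get $\|P_zu\|\le C\eps^{-1/2}|z|^2$. By
\eqref{moment}, Lemma \ref{lem:comm} and \eqref{AU},
\begin{equation}\label{Aepsu}
 \|A_\eps u\|\le\|Au\|+C\eps^{1/2}\le CL^{-1/2}\,.
\end{equation}

\noindent{\it Step 5: Conclusion for $\alpha=1$.} We first show that $\varphi\ge c\,\delta^{1/2}$. Let
$O\subset\Omega$ be a ball. On functions vanishing outside $O$, convexity of $O$ shows that $\E$ is a
multiple of the form of $(-\Delta)^{1/2}$. Let $\varphi_O$ solve the corresponding Dirichlet problem in
$O$ with right hand side $\Lambda\varphi$. The function $\chi=(\varphi_O-\varphi)_+$ vanishes outside $O$,
and $\E(\chi)\le\E(\varphi_O-\varphi,\chi)=0$. Thus $\varphi\ge\varphi_O$. By the formula of M.~Riesz (see
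\cite{Buc}), the Green function of the unit ball is
\[
 c_d\int_0^{(1-|x|^2)(1-|y|^2)}s^{-1/2}\big(|x-y|^2+s\big)^{-d/2}ds\ge c\,(1-|x|)^{1/2}(1-|y|)^{1/2}\,.
\]
With $\delta_O=\mathrm{dist}(\cdot,\partial O)$, this gives
$\varphi\ge c\,\delta_O^{1/2}\int_O\delta_O^{1/2}\varphi\,dy$ in $O$, where $c$ depends on the radius but
not on the centre of $O$. Since $\Omega$ is connected, it follows that $\varphi$ is locally bounded away
from zero. Using the interior tangent balls of a fixed small radius, we obtain $\varphi\ge c\,\delta^{1/2}$.

On the other hand, Lemma \ref{lem:reg} gives $\|\varphi\|_\sigma\le CL^{1/2}$. As
$\delta^{-1}\le e\,\delta^{-\sigma}$ on $Z$, the Hardy inequality implies
\begin{equation}\label{upperphi}
 \int_Z\varphi\,\delta^{-3/2}dx\le C\|\delta^{-\sigma}\varphi\|\Big(\int_Z\delta^{-1}dx\Big)^{1/2}\le CL\,.
\end{equation}
On $Z$ we have
$D:\nabla^2u=-\frac14\eta\Psi\,(D\nabla\zeta\cdot\nabla\zeta)\,\delta^{-3/2}+O(L^{-1}\delta^{-3/2})$. The
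two bounds on $\varphi$ give
\begin{equation}\label{mainterm}
 |\la\varphi,D:\nabla^2u\ra|\ge c\int_Z\eta\Psi\,\delta^{-1}dx-C\ge cL\,.
\end{equation}
Since $u$ depends on $\eps$, we cannot quote \eqref{second}. Consider instead
\[
 \Xi_\eps(y)=L^{-1}\big\la\varphi,\ \eps^{-2}P_{\eps y}u+\tfrac12(y\cdot\nabla)^2u\big\ra\,,\qquad y\in\R^d\,.
\]
For fixed $y$, Taylor's formula and $|\nabla^3u|\le C\eps^{-5/8}$ show that $\Xi_\eps(y)\to0$. By Lemma
\ref{lem:forms}(a) and \eqref{uder},
\[
 |q_{\eps y}(\varphi,u)|\le C|\eps y|^{1+\sigma}\|\varphi\|_\sigma\|u\|_1\le CL\eps^2|y|^{1+\sigma}\,.
\]
Together with \eqref{uder} and \eqref{upperphi}, this gives $|\Xi_\eps(y)|\le C(|y|^{7/4}+|y|^2)$. For
$y=sv$ the latter is integrable against $e^{-s}|M-M_\infty|\,ds\,dv$. Dominated convergence in
\eqref{AAeps} yields
\[
 \la\varphi,(A-A_\eps)u\ra=\eps\la\varphi,D:\nabla^2u\ra+o(\eps L)\,.
\]
By \eqref{test}, \eqref{Aepsu} and \eqref{mainterm}, $c\,\eps L\le CL^{-1/2}\|w\|$. This is \eqref{goal},
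and Theorem \ref{th3} is proved. \qed

\section{Discussion}\label{sec:disc}

We first compare our description of the limit with that of \cite{AS}. There $\Omega$ is smooth and
bounded, and the limit is shown to lie in $L^\infty(0,\infty;L^2(\Omega))$ and to satisfy
\begin{equation}\label{weak}
 \int_\Omega\rho^{in}\phi(t=0)\,dx+\int_0^\infty\!\!\int_\Omega\rho\,(\partial_t\phi-A\phi)\,dx\,dt=0
\end{equation}
for all $\phi\in C_c^\infty(\overline\Omega\times[0,\infty))$ with $|\phi|\le C\delta^2$, where $A\phi$
stands for \eqref{Aformula}.

\begin{proposition}
The function $e^{-tA}\rho^{in}$ satisfies \eqref{weak}. If $1<\alpha<2$ and $\Omega$ is the unit ball, then
\eqref{weak} has infinitely many solutions in $L^\infty(0,\infty;L^2(\Omega))$ for each
$\rho^{in}\in L^2(\Omega)$.
\end{proposition}

\begin{proof}
The zero extension of $\phi(t)$ lies in $H^2(\R^d)$, and
$\|(\tau_z-V_z)\phi\|^2\le\int_{\delta\le|z|}\phi^2dx\le C|z|^4$. Thus $\|P_z\phi\|\le C|z|^2$. So
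$\phi(t)\in\dom A$ and \eqref{Aformula} holds for it, which proves the first claim.

In the unit ball, $A\phi$ is a multiple of $(-\Delta)^{\alpha/2}\phi$. The function
$u_*=(1-|x|^2)^{\alpha/2-1}\one_{|x|<1}$ satisfies $(-\Delta)^{\alpha/2}u_*=0$ in the ball (see
\cite{Aba}), and it is square integrable for $\alpha>1$. Approximating $\phi(t)$ in $H^2$ by functions in
$C_c^\infty(\Omega)$ gives $\la u_*,A\phi(t)\ra=0$. Hence the nonzero function $u_*-e^{-tA}u_*$ solves
\eqref{weak} with zero initial datum.
\end{proof}

Next we show that the hypothesis on the boundary in Theorem \ref{th2} cannot simply be dropped. Small
obstacles can be almost invisible to the kinetic equation and still absorb strongly in the limit problem.

\begin{proposition}
Let $d\ge2$, $1<\alpha<2$, and let $0<r(\eps)\to0$ as $\eps\to0$. There is a bounded open set $\Omega$
such that, for $f^{in}=\one_\Omega M$, we have $\limsup_{\eps\to0}\|\rho_\eps(1)-\rho(1)\|/r(\eps)=\infty$.
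\end{proposition}

\begin{proof}
Divide an open cube $Q$ into $N^d$ equal cells. From the centre of each cell remove a closed cube of side
$a=N^{-\nu}$, where $\frac d{d-1}<\nu<\frac d{d-\alpha}$, and call the remaining set $Q^N$. For fixed $z$,
the set of $x$ for which $[x-z,x]$ meets a hole has measure $O(N^da^{d-1})\to0$. So the operators $V_z$
for $Q^N$ converge strongly to those for $Q$. By the Dyson series, the same holds for $S_\eps(1)$ with
$\eps$ fixed. On the other hand, if $u$ vanishes in the holes, the fractional Sobolev--Poincar\'e
inequality with exponent $2d/(d-\alpha)$ in each cell, together with \eqref{q}, gives
\[
 \|u\|^2\le C\big(N^{-\alpha}+N^{-d}a^{\alpha-d}\big)\E(u)=o(1)\,\E(u)\,.
\]
Hence the norm of $e^{-A}$ on $Q^N$ tends to zero.

Take cubes $Q_n$ with disjoint closures in a bounded set. Let $c_n>0$ be the value of $\|\rho(1)\|$ in
$Q_n$ for the initial density $1$. By Theorem \ref{th1} there are $\eps_n\to0$ such that
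$r(\eps_n)\le c_n/n$ and $\|\rho_{\eps_n}(1)\|>c_n/2$ in $Q_n$. Choose $N_n$ so large that in $Q_n^{N_n}$
we still have $\|\rho_{\eps_n}(1)\|>c_n/2$, while $\|\rho(1)\|<c_n/4$. In $\Omega=\bigcup_nQ_n^{N_n}$ the
components evolve independently, so the error at $\eps_n$ is at least $c_n/4\ge n\,r(\eps_n)/4$.
\end{proof}

In the proof of Theorem \ref{th2}, assumption \eqref{H2} is used only to bound $\mathcal D_\eps$. For
$\alpha<1$ it may be replaced by $|M-M_\infty|\le C|v|^{-d-2\alpha}$. Indeed, this gives
$|k-k_\eps|\le C\eps^\alpha|z|^{-d-2\alpha}$, and then \eqref{qF} yields
$\mathcal D_\eps(u)\le C\eps^\alpha\|u\|_\alpha^2$. The isotropic $\alpha$-stable densities satisfy this
condition for $\alpha<1$ and \eqref{H2} for $\alpha\ge1$, so Theorem \ref{th2} applies to all of them.

Three questions are not settled here. For $\alpha=1$ the upper bound holds in all bounded Lipschitz
domains, but we have proved the matching lower bound only in smooth ones. For $\alpha\ge1$ and the
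exceptional equilibria with $D=0$, the true error may be smaller than $r_\alpha(\eps)$. Finally, we have
not treated velocity dependent collision cross-sections.

\end{document}
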